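\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Spin sum rules for decays of hidden-charm scalar tetra-quark mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Decays of hidden-charm scalar tetra-quark mesons are bounded by those of
their axial-vector spin partners, for arbitrary color structure and mixing.
The summed reduced $\eta_c\pi$ rate is at most three times the $J/\psi\,\pi$
one, even when a charm spin can flip. Without spin flips, the strength,
centroid and variance obey three sum rules. These constraints are shown to be
optimal. For partners of $Z_c(3900)$ and $Z_c(4020)$, data give
$\Gamma(\eta_c\pi)\lesssim 0.6$ MeV at 3.3 GeV and $\lesssim 22$ MeV at
4.08 GeV. Radiative rates are bounded in a similar way.
\end{abstract}
\maketitle

The discovery of $Z\equiv Z_c(3900)$ and $Z'\equiv Z_c(4020)$~\cite{Zc} has
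provided iso-triplet hidden-charm mesons whose decays can be measured, while
their scalar partners are still missing. Terasaki~\cite{Terasaki} had placed
the scalar $\hat\delta^c\sim[cn][\bar c\bar n]_{I=1}$ near 3.3 GeV. From
flavor $SU_f(4)$ symmetry he estimated $\Gamma(\eta_c\pi)\sim5-10$ MeV,
$\Gamma(\psi\gamma)\sim69$ keV and $\Gamma(\rho\gamma)\sim220$ keV
($\psi\equiv J/\psi$), and he left the size of the symmetry breaking open.
QCD sum rules later gave $\Gamma(\eta_c\pi)=3.0\pm1.5$ MeV at
3.82 GeV~\cite{Wang} and $81\pm17$ MeV at 4.08 GeV~\cite{Sundu}.

Heavy-quark spin symmetry relates such rates to measured ones, but the known
relations assume particular wavefunctions. For hidden-bottom molecules, the
reduced rates of the two scalars and the two axial vectors are in the ratio
$\frac12:\frac32:1:1$~\cite{Voloshin11,MP}. For an unmixed hadro-charmonium
doublet, the $\eta_c\pi$ and $\psi\pi$ rates are equal, and the spin-flip
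rates obey $\Gamma(\psi\rho)\simeq3\Gamma(\eta_c\rho)$~\cite{Voloshin18}. A
recent measurement~\cite{BES26} implies that the reduced $\psi\pi$ rates of
$Z$ and $Z'$ differ by a factor of about thirty or more, so that the
molecular ratio cannot simply be carried over to charm. In this note we find
the relations which survive when no wavefunction is assumed, and apply them
to the data.

We first describe the states. Let $|s\rangle$ and $|k\rangle$ $(k=x,y,z)$ be
the singlet and triplet spin states of $c\bar c$, and $P$ the projector on
the triplet. The operators ${\bf S}={\bf s}_c+{\bf s}_{\bar c}$ and
${\bf\Delta}={\bf s}_c-{\bf s}_{\bar c}$ act as
\begin{equation}
S^k|s\rangle=0,\quad S^k|l\rangle=i\epsilon_{klm}|m\rangle,\quad
\Delta^k|s\rangle=|k\rangle,\quad \Delta^k|l\rangle=\delta_{kl}|s\rangle,
\label{eq:spin}
\end{equation}
where repeated indices $i,k,l,m$ are summed. By a multiplet we mean the
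product of this spin space with a space ${\cal L}$ of color, orbital and
light degrees of freedom, whose angular momentum is called $j$. It may
contain both $\bf\bar3_c\times3_c$ and $\bf6_c\times\bar6_c$ states and any
number of excitations. Its mass operator is
\begin{equation}
H=h+P\kappa+{\bf S}\cdot{\bf U}+{\bf\Delta}\cdot{\bf V}+H_T. \label{eq:H}
\end{equation}
Here $h,\kappa$ are arbitrary Hermitian scalar operators on ${\cal L}$,
${\bf U},{\bf V}$ are arbitrary Hermitian vector operators on it, and $H_T$
is the $c\bar c$ tensor force, of rank two both in ${\bf S}$ and on
${\cal L}$. The only spin structure omitted is
${\bf s}_c\times{\bf s}_{\bar c}$, which needs two powers of $1/m_c$ and is
absent from one-gluon exchange. The spin forces of quark and diquark
models~\cite{Maiani} have this form, as does the $D^*-D$ splitting in
molecular and Born-Oppenheimer treatments~\cite{MP,ABB}. We make no expansion
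in any term of $H$.

In the hard pion approximation used in Ref.~\cite{Terasaki}, the $S$-wave
amplitude for $A\to B\pi$ is $(m_A^2-m_B^2)/f_\pi$ times a matrix element of
the axial charge. Absorbing constants into an operator ${\cal A}$, we have
\begin{equation}
\Gamma(A\to B\pi)=\phi_B(m_A)\,n_A,\qquad
\phi_B(M)=\frac{q\,(M^2-m_B^2)^2}{M^2},\qquad
n_A=|\langle A|{\cal A}|B\rangle|^2, \label{eq:rate}
\end{equation}
where $q$ is the pion momentum. We call $n_A$ the reduced rate. We assume
that (i) the mesons are narrow eigenstates of Eq.~(\ref{eq:H}), with the mass
dependence of their rates contained in $\phi_B$, and (ii) ${\cal A}$, acting
on the spin states of $\eta_c$ and $\psi$, is at most linear in the charm
spins. The axial charge contains only light quarks, so (ii) amounts to
keeping the spin-dependent admixtures in the $\eta_c$ and $\psi$
wavefunctions through order $1/m_c$. Rotational invariance then gives
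${\cal A}=d+S^kf^k+\Delta^kg^k$, where $d\in{\cal L}$ has $j=0$ and
$f^k,g^k\in{\cal L}$ have $j=1$. Thus
\begin{equation}
v_s\equiv{\cal A}|\eta_c\rangle=|s\rangle d+|k\rangle g^k,\qquad
v_k\equiv{\cal A}|\psi_k\rangle=|k\rangle d+|s\rangle g^k+S^l|k\rangle f^l.
\label{eq:v}
\end{equation}

Let $N_0$ and $N_1$ be the sums of $n_A$ over the $0^{++}$ and $1^{+-}$
members, respectively. By completeness they are the squared norms of $v_s$
and $v_z$,
\begin{equation}
N_0=\|d\|^2+3\|g^z\|^2,\qquad N_1=\|d\|^2+\|g^z\|^2+2\|f^z\|^2 .
\end{equation}
Therefore, whatever the mixing is,
\begin{equation}
\sum_{0^{++}}\frac{\Gamma(\eta_c\pi)}{\phi_{\eta_c}}=N_0\ \le\
3N_1=3\sum_{1^{+-}}\frac{\Gamma(\psi\pi)}{\phi_\psi}. \label{eq:three}
\end{equation}
The leading chromomagnetic operator acting on a color-singlet $c\bar c$
contains only ${\bf\Delta}$~\cite{Voloshin18}. At that order $f^k=0$, and we
also have $N_0\ge N_1$. An ${\bf s}_c\cdot{\bf s}_{\bar c}$ term in
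${\cal A}$ would make $d$ different in $v_s$ and $v_k$, but
Eq.~(\ref{eq:three}) would survive as long as the ratio of the two norms is
below $\sqrt3$. The argument applies equally to $K$ and $\eta$ emission. (An
axial-charge sum rule for the widths of open-charm mesons was obtained in
Ref.~\cite{BO}.)

When pion emission conserves the charm spins, i.e., $f^k=g^k=0$, we can also
say where in mass the strength lies. Let $\bar E_a$ and $\sigma_a^2$
$(a=0,1)$ be the mean and variance of the masses with weights $n_A/N_a$. They
are the mean and variance of $H$ in $|s\rangle d$ and $|z\rangle d$, where we
now take $\|d\|=1$. From Eq.~(\ref{eq:H}),
\begin{align}
H|s\rangle d&=|s\rangle hd+|k\rangle V^kd,\nonumber\\
H|z\rangle d&=|z\rangle(h+\kappa)d+|s\rangle V^zd
+({\bf S}\cdot{\bf U}+H_T)|z\rangle d .
\end{align}
The terms in each line are orthogonal, because they differ in the charm spin
or in $j$; the last one is a triplet with $j=1,2$. Let $u_0$, $u_1$ and
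$\delta\kappa$ be the standard deviations of $h$, $h+\kappa$ and $\kappa$ in
the state $d$, and let $\bar\kappa=\langle d|\kappa|d\rangle$. Then
\begin{equation}
\sigma_0^2=u_0^2+3\|V^zd\|^2,\qquad \sigma_1^2\ge u_1^2+\|V^zd\|^2 .
\end{equation}
The triangle inequality gives $u_0\le u_1+\delta\kappa$, and
$(u_1+\delta\kappa)^2-3u_1^2\le\frac32\delta\kappa^2$ for every $u_1$. We
obtain three sum rules,
\begin{equation}
N_0=N_1,\qquad \bar E_0=\bar E_1-\bar\kappa,\qquad
\sigma_0^2\le3\sigma_1^2+\tfrac32\,\delta\kappa^2 . \label{eq:moments}
\end{equation}
The unknown forces between the charm spins and the light quarks have dropped
out. The molecular pattern~\cite{Voloshin11,MP} is one case of equality: two
equally weighted axial vectors split by $\delta m$ have
$\sigma_1^2=\delta m^2/4$, and two scalars split by $2\delta m$ with weights
$1:3$ have $\sigma_0^2=3\delta m^2/4$.

These results cannot be improved without further assumptions. Take any two
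finite lists of masses and reduced rates with $N_0=N_1$ and
$\sigma_0^2\le3\sigma_1^2$. We construct an $H$ which reproduces both, with
the constant $\kappa=\bar E_1-\bar E_0$. Each normalized list is the spectral
distribution of the first basis vector for a real symmetric matrix
\begin{equation}
\begin{pmatrix}\bar E_a&\sigma_ae^T\\ \sigma_ae&K_a\end{pmatrix},
\label{eq:jacobi}
\end{equation}
as follows by rotating the diagonal mass matrix. After adding decoupled rows
we may take $K_0$ and $K_1$ of equal size, with the same unit vector $e$. Let
${\cal L}$ consist of $d$ and two sets of $j=1$ states, $|k,u\rangle$ and
$|k,u\rangle'$, where $u$ is a vector on which $K_a$ acts. The primed set has
the $G$-parity of $d$, and the unprimed set the opposite one. With
$2b^2=\sigma_1^2-\sigma_0^2/3$ and $H_T=0$, choose
\begin{align}
h&=\bar E_0\oplus K_1\oplus(K_1-\kappa),\qquad
V^k=\frac{\sigma_0}{\sqrt3}\bigl(|k,e\rangle\langle d|+{\rm h.c.}\bigr),
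\nonumber\\
U^k&=b\bigl(|k,e\rangle'\langle d|+{\rm h.c.}\bigr)
+\tfrac12\,j^k\,(K_1+\kappa-K_0), \label{eq:model}
\end{align}
where the last term acts only on the unprimed set. Since
${\bf S}\cdot{\bf j}=-2$ on the scalars $|k\rangle|k,u\rangle/\sqrt3$, $H$
acts on these and $|s\rangle d$ as Eq.~(\ref{eq:jacobi}) with $a=0$. It acts
as Eq.~(\ref{eq:jacobi}) with $a=1$ on $|z\rangle d$ and the states
\begin{equation}
\frac1{\sigma_1}\Bigl(\frac{\sigma_0}{\sqrt3}|s\rangle|z,u\rangle
+b\,S^l|z\rangle|l,u\rangle'\Bigr).
\end{equation}
(If $\sigma_1=0$, $d$ alone suffices.) Hence, for constant $\kappa$,
Eq.~(\ref{eq:moments}) is necessary and sufficient.

With spin flips, Eq.~(\ref{eq:three}) is necessary and sufficient. To see
this, let $K_a$ itself have the $a$-th list as its distribution in $e$, and
drop the terms containing $d$ from $U^k$ and $V^k$. Any two lists with
$N_0\le3N_1$ are then reproduced by $d=0$, $g^k=\sqrt{N_0/3}\,|k,e\rangle$
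and $f^k=\sqrt{(3N_1-N_0)/6}\,|k,e\rangle'$.

We next turn Eq.~(\ref{eq:moments}) into a bound on a single scalar of mass
$M$ which carries a fraction $w$ of $N_0$. The others have their centroid at
$\bar E_0-w(M-\bar E_0)/(1-w)$, so that
$\sigma_0^2\ge w(M-\bar E_0)^2/(1-w)$, which is Cantelli's inequality. Suppose
that the eigenvalues of $\kappa$ lie within $\kappa_m\pm R$, and put
$y=\bar\kappa-\kappa_m$ and $x=M-\bar E_1+\kappa_m$. Then
$\delta\kappa^2\le R^2-y^2$, and
\begin{equation}
\frac{w}{1-w}(x+y)^2+\frac32y^2\le\Sigma^2\equiv3\sigma_1^2+\frac32R^2 .
\end{equation}
The minimum of the left-hand side over $y$ is $x^2/(1/w-1/3)$. It follows
that
\begin{equation}
\Gamma(\eta_c\pi)\le N_1\,\phi_{\eta_c}(M)\,
\min\Bigl\{1,\ \frac{\Sigma^2}{x^2+\Sigma^2/3}\Bigr\}. \label{eq:single}
\end{equation}

For numerical results we add the assumption that (iii) $Z$ and $Z'$ exhaust
the $\psi\pi$ strength of the multiplet, with $S$-wave decays. The width
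$\Gamma_Z=28.4\pm2.6$ MeV~\cite{PDG} and the ratios
$\Gamma(D\bar D^*)/\Gamma(\psi\pi)=6.2\pm1.1\pm2.7$~\cite{BES14} and
$\Gamma(\eta_c\rho)/\Gamma(\psi\pi)\simeq2.2$~\cite{BES19} give
$\Gamma(Z\to\psi\pi)\simeq3.0$ MeV, with an error of about one third. For
$Z'$,
$\Gamma(\psi\pi)/\Gamma(D^*\bar D^*)=(3.6\pm0.6\pm1.6)\times10^{-3}$~\cite{BES26}.
We take the generous value $\Gamma_{Z'}=40$ MeV (the average in
Ref.~\cite{PDG} is $13\pm5$ MeV), so that $\Gamma(Z'\to\psi\pi)\simeq0.14$
MeV. At the masses 3887 and 4024 MeV, $\phi_\psi=1.41$ and 2.18 GeV$^3$, and
we find
\begin{equation}
N_1\simeq(2.13+0.07)\ {\rm MeV/GeV^3},\qquad
\bar E_1\simeq3891\ {\rm MeV},\qquad \sigma_1\simeq23\ {\rm MeV}.
\end{equation}
The color factor of the $c\bar c$ hyperfine force lies between $-1/8$ and 1
times its singlet value. If the $c\bar c$ density at contact does not exceed
that in $\psi$, then $-14\le\kappa\le113$ MeV, which gives
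$x\simeq M-3842$ MeV and $\Sigma\simeq88$ MeV. This estimate enters only
Eq.~(\ref{eq:single}).

\begin{table}[t]
\caption{Upper bounds on $\Gamma(\eta_c\pi)$, in MeV, for scalar partners of
$Z$ and $Z'$, at the central values of the input data.}
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline
Mass (GeV)&$\phi_{\eta_c}$ (GeV$^3$)&With spin flips, Eq.~(\ref{eq:three})
&Without, Eq.~(\ref{eq:single})&Earlier estimate\\
\hline
3.30&0.098&0.64&0.006&$5-10$~\cite{Terasaki}\\
3.50&0.42&2.8&0.06&\\
3.70&1.06&7.0&0.8&\\
3.82&1.63&11&3.6&$3.0\pm1.5$~\cite{Wang}\\
3.90&2.09&14&4.6&\\
4.00&2.76&18&1.7&\\
4.08&3.39&22&1.0&$81\pm17$~\cite{Sundu}\\
\hline
\end{tabular}
\end{center}
\end{table}

The bounds are listed in Table~I. Even with spin flips, the $\hat\delta^c$
amplitude is at most $\sqrt{0.64/5}\simeq0.36$ of its $SU_f(4)$ value, which
bounds the symmetry breaking left open in Ref.~\cite{Terasaki}. The estimate
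of Ref.~\cite{Wang} is allowed. That of Ref.~\cite{Sundu} needs
$N_1\gtrsim8$ MeV/GeV$^3$, and hence an additional axial partner, such as the
$Z_c(4200)$ proposed in Ref.~\cite{Voloshin18}.

Two cautions apply. A spin-flip fraction $\|g^z\|^2/N_1$ can by itself supply
the same fraction of the third column, so the small entries in the fourth
column hold only in the symmetry limit. Also, the entries scale roughly with
$\Gamma(Z\to\psi\pi)$, whose extraction near a threshold depends on the line
shape. The pole width of about 64 MeV found in Ref.~\cite{CDG} would
approximately double them.

Assumption (iii) can be removed at the cost of one parameter. Let ${\cal L}$
include all states, the continuum too. Equations (\ref{eq:spin}) and
(\ref{eq:v}) give the identity $v_s=\frac13(1+2P)\Delta^kv_k$. For a
normalized scalar state $T$, rotational invariance then implies
\begin{equation}
\langle T|v_s\rangle=\langle\tilde T|v_z\rangle,\qquad
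\tilde T=\Delta^z(1+2P)T,\qquad
\|\tilde T\|^2=1+2\langle T|P|T\rangle\le3 .
\end{equation}
We split $v_z$ into its parts below and above an energy $E_c>M$, and insert
$(H-M)(H-M)^{-1}$ in the upper part. The Schwarz inequality for each part
gives
\begin{equation}
\sqrt{n_T}\le\sqrt{3N_1(E<E_c)}
+\xi\left[\int_{E_c}^\infty\frac{dN_1(E)}{(E-M)^2}\right]^{1/2},\qquad
\xi=\|(H-M)\tilde T\|. \label{eq:local}
\end{equation}
For an eigenstate of mass $M$, $(H-M)\tilde T=[H,\Delta^z(1+2P)]T$ contains
only spin-dependent forces. Distant axial vectors are therefore suppressed by
the ratio of a hyperfine energy to their distance.

The integral is limited by unitarity. By the optical theorem,
$dN_1=(2/\pi)\,{\rm Im}\,t\,dE/\phi_\psi$, where $t$ is the elastic $S$-wave
$\psi\pi$ amplitude and ${\rm Im}\,t\le1$. Because $qE/(E^2-m_\psi^2)$
increases with $E$,
\begin{equation}
\frac{d\ln\phi_\psi}{d\ln(E-m_\psi)}\ge
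\frac{3(E^2+m_\psi^2)}{E(E+m_\psi)}\ge6(\sqrt2-1).
\end{equation}
Take $M=3.3$ GeV and the $D\bar D^*$ threshold $E_c=3.87$ GeV. Above it
$(E-M)/(E-m_\psi)\ge0.737$, so $\phi_\psi$ grows at least as $(E-M)^{1.83}$
from $\phi_\psi(E_c)=1.33$ GeV$^3$. The integral is then at most
\begin{equation}
\frac{2/\pi}{2.83\,\phi_\psi(E_c)\,(E_c-M)}\simeq0.30\ {\rm GeV}^{-4}.
\end{equation}
To estimate $\xi$, let $\hat\delta^c$ consist of two spin-0 diquarks, as in
Ref.~\cite{Terasaki}. In $\tilde T=2\Delta^zT+\Delta^z(2P-1)T$, the first
term has one spin-1 diquark and squared norm 2. The second has two, and
squared norm $1/2$. If each costs $\delta m\simeq m_{Z'}-m_Z$~\cite{Maiani},
then $\xi=2\delta m\simeq0.27$ GeV. All the strength above the $D\bar D^*$
threshold can then support at most $\Gamma(\eta_c\pi)\simeq2.2$ MeV, even if
it saturates unitarity at every energy. A rate of 5 MeV would need, in
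addition, about as much $\psi\pi$ strength below that threshold as $Z$ itself
carries.

We now consider radiative decays. The electric dipole operator for photon
polarization $i$, again linear in the charm spins, is
${\cal B}^i=d^i+S^kf^{ki}+\Delta^kg^{ki}$. Let $R_0$, $R_s$ and $R_1$ be the
sums of $\Gamma/E_\gamma^3$ for $0^{++}\to\psi\gamma$,
$1^{+-}\to\eta_c\gamma$ and $1^{++}\to\psi\gamma$. With a common
normalization, they are the squared norms of ${\cal B}^i|i\rangle/\sqrt3$,
${\cal B}^z|s\rangle$ and
$({\cal B}^x|y\rangle-{\cal B}^y|x\rangle)/\sqrt2$. In terms of
$p^m=i\epsilon_{kim}f^{ki}$, the triplet, $j=1$ part of ${\cal B}^i|l\rangle$
is $|l\rangle d^i+\frac12(\delta_{il}|m\rangle p^m-|i\rangle p^l)$. Using
also $\sum_k\|g^{kz}\|^2=\frac13\sum_{k,i}\|g^{ki}\|^2\ge\frac19\|g^{ii}\|^2$,
we get
\begin{equation}
R_0=\|d^z+p^z\|^2+\tfrac13\|g^{ii}\|^2,\qquad
R_s\ge\|d^z\|^2+\tfrac19\|g^{ii}\|^2,\qquad
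R_1\ge\|d^z+\tfrac12p^z\|^2 .
\end{equation}
With $r=\|d^z\|$, the triangle inequality gives
$R_0\le(2\sqrt{R_1}+r)^2+3(R_s-r^2)$, whose maximum is at $r=\sqrt{R_1}$. If
$f^{ki}=0$, we have instead $R_0\le r^2+3(R_s-r^2)$. Hence
\begin{equation}
R_0\le3R_s+6R_1\quad\mbox{in general},\qquad
R_0\le3R_s\quad\mbox{for }f^{ki}=0 . \label{eq:rad}
\end{equation}
The relation of Ref.~\cite{Voloshin18} corresponds to equality in the second
form.

We use the second form, which holds at the leading chromomagnetic multipole,
and estimate $R_s$ by vector meson dominance. The gauge-invariant vertex
$Z_{\mu\nu}\rho^{\mu\nu}\eta_c$ has transverse and longitudinal amplitudes in
the ratio $E_\rho:m_\rho$, so that
\begin{equation}
\frac{\Gamma(Z\to\eta_c\gamma)}{E_\gamma^3}
=\Bigl(\frac{X_\rho}{m_\rho^2}\Bigr)^2
\frac{2\,\Gamma(Z\to\eta_c\rho)}{q_\rho(2E_\rho^2+m_\rho^2)}.
\end{equation}
We take the photon couplings $X_\rho=0.033$ GeV$^2$ and $X_\psi=0.051$
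GeV$^2$ from Ref.~\cite{Terasaki}, and assume that $Z$ and $Z'$ exhaust
$R_s$. There is evidence for $Z\to\eta_c\rho$, corresponding to about 6.6
MeV, and none for $Z'$~\cite{BES19}. This gives (a) $R_s\simeq46$
keV/GeV$^3$. If both total widths were entirely due to $\eta_c\rho$, we would
have (b) $R_s\simeq360$ keV/GeV$^3$. Under the less reliable $\psi$ dominance
of Ref.~\cite{Terasaki}, $\Gamma/E_\gamma^3$ for $\rho\gamma$ is
$(X_\psi m_\rho^2/X_\rho m_\psi^2)^2\simeq0.0094$ times that for
$\psi\gamma$. The results are given in Table~II. In case (a) they lie more
than a factor of forty below the $SU_f(4)$ estimates, and even in case (b)
more than a factor of five.

\begin{table}[t]
\caption{Upper bounds on radiative rates of the neutral iso-triplet scalar,
in keV.}
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline
Decay&Mass (GeV)&Case (a)&Case (b)&Ref.~\cite{Terasaki}\\
\hline
$\psi\gamma$&3.3&1.0&8.2&69\\
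$\rho\gamma$&3.3&4.9&38&220\\
$\psi\gamma$&3.9&51&400&\\
$\rho\gamma$&3.9&8.5&66&\\
\hline
\end{tabular}
\end{center}
\end{table}

The sum rules also indicate where to search. Reference~\cite{Terasaki}
proposed two peaks in $\gamma\gamma\to\eta_c\pi^0$ with reduced rates in the
ratio $1:6$, the weaker one at 3.3 GeV. Suppose that two partners of $Z$ and
$Z'$ share the strength, and that pion emission conserves the charm spins. By
Eq.~(\ref{eq:single}), $w=1/7$ requires $x^2\le\frac{20}3\Sigma^2$, so the
weaker peak would have to lie above 3.6 GeV. Whatever the ratio is, the
stronger peak has $w\ge1/2$ and thus $x^2\le\frac53\Sigma^2$. Its mass and
rate are confined to
\begin{equation}
3.73\lesssim M\lesssim3.96\ {\rm GeV},\qquad
1\lesssim\Gamma(\eta_c\pi)\lesssim5\ {\rm MeV}.
\end{equation}
Its total width can be much larger, because the $D\bar D$ channel is open.

In summary, we have bounded the decays of hidden-charm scalar tetra-quark
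mesons by those of their axial-vector partners, without $SU_f(4)$ symmetry or
any model wavefunction. Equation~(\ref{eq:three}), and
Eq.~(\ref{eq:moments}) in the absence of spin flips, follow exactly from
assumptions (i) and (ii). They include the molecular and hadro-charmonium
patterns as special cases, and the construction in Eq.~(\ref{eq:model}) shows
that they are optimal (for constant $\kappa$ in the latter case). The
numerical bounds are conditional on the multiplet assignment of $Z_c(3900)$
and $Z_c(4020)$, on a narrow-width treatment of these near-threshold states,
and, for photons, on vector meson dominance. Better measurements of
$Z_c\to\psi\pi$ and $\eta_c\rho$, together with the $\eta_c\pi$ spectrum
between 3.7 and 4.0 GeV, would test them.

\end{document}
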